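\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sch}{\mathbf{S}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\symg}[1]{\mathbb{S}_{#1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
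\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Trace relations and the categorification of the giant graviton expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Budzik and Gaiotto that the cohomology of the gauge invariant operators built from $N\times N$ matrices is the large $k$ limit of the relative homology of a current superalgebra $\gl_{k|k}\otimes A$, in which $N$ enters only as a power of the Berezinian. The two agree in weights less than $(k+1)(N+k+1)$, and this range is sharp. The proof uses Hodge theory for $\gl_{k|k}$ to identify the syzygies of a determinantal ideal that are visible to $k$ giant gravitons.

As an application, we show that the index at finite $k$ is the $k$th partial sum of Murthy's giant graviton expansion. We also prove the presentation of the module of trace relations conjectured by Budzik and Gaiotto, and we give a theory in which no finite $k$ accounts for all cohomology classes.
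\end{abstract}

\maketitle

\section{Introduction}

A conjugation-invariant polynomial in several $N\times N$ matrices is a polynomial in the traces of words. As long as $N$ is large compared with the degree, these traces behave like free variables. This is what makes large $N$ calculations tractable, and it is the source of the Loday-Quillen-Tsygan theorem \cite{LQ,Tsy} on the stable cohomology of Lie algebras of matrices. At finite $N$ the traces satisfy relations, and in the presence of a differential these relations both destroy cohomology classes and create new ones. Budzik and Gaiotto \cite{BG} have proposed that the finite $N$ answer is nevertheless a stable homology group, provided that one stabilizes in a different direction: one keeps the traces free, introduces supermatrices of size $k|k$, and lets $k$ grow. The purpose of this paper is to prove their conjecture.

The result can be read in two ways. For a physicist, it says that the BPS operators of a $U(N)$ gauge theory, with the tree level supercharge, are reproduced exactly by closed strings together with the quantized moduli of $k$ giant gravitons, and it says how large $k$ has to be for a given charge. For an algebraist, it says that the relative homology of $\gl_{k|k}$, with coefficients in mixed tensors twisted by $\Ber^N$, consists of the first $k$ linear strands of the syzygies of the $(N+1)\times(N+1)$ minors of a generic matrix, together with the unit.

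Giant graviton expansions were first found for indices \cite{Ima,GL}, and Murthy \cite{Mur} proved one that applies to a large class of unitary matrix integrals. The idea that such expansions should come from resolutions of the space of operators, with the branes acting as ghosts for trace relations, is due to Lee \cite{Lee}. Budzik \cite{Bud} related the terms of Murthy's expansion to the supergroups $U(k|k)$. The closest earlier work is of course \cite{BG}, to which the complex studied here is due. That paper presents the ring of invariants by means of ``open loop equations,'' which is the ghost degree zero part of the story when the supercharge vanishes, and it tests the conjecture by computer for small $k$.

Our tools are classical. We use Kostant's Laplacian \cite{Kos}, together with the observation, familiar from parabolic geometry \cite{CSS}, that his codifferential is equivariant for the whole parabolic subalgebra. We pass from $\gl_{k|k}$ to an ordinary Lie algebra by transposing partitions, following Cheng and Zhang \cite{CZ}. The syzygies of determinantal ideals were found by Lascoux \cite{Las}. That their linear strands are related to general linear superalgebras has long been known \cite{PW,Sam}, although the superalgebra in those papers acts on the rows and columns of the generic matrix and is not our $\gl_{k|k}$.

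\subsection{What does the conjecture say?}

Let $V$ be a super vector space of \emph{letters}, graded by positive integer weights, and let $A$ be the tensor algebra on $V$, whose elements are \emph{words}. Let $Q$ be a square-zero odd derivation of $A$ that preserves weights. Replacing each letter with a generic $N\times N$ matrix and taking $GL_N$-invariant polynomials, we obtain a complex $(\cH_N,Q)$. It is a quotient of the free graded-commutative algebra $\cH_\infty$ on the formal traces $T_a$ of words $a$.

Now put $T_1=N$, and let the current superalgebra $\gl_{k|k}\otimes A$ act on $\cH_\infty$ by letting $x\otimes a$ multiply by $\str(x)T_a$. The constant currents then act through the character $\Ber^N$. We consider the relative Chevalley-Eilenberg complex
\[ K_{k,N}(A):=C_\bullet\big(\gl_{k|k}\otimes A,\ \p\,;\ \cH_\infty\big), \]
where $\p\subset\gl_{k|k}$ consists of the block upper triangular matrices; the Borel subalgebra gives the same complex. No $N\times N$ matrices and no trace relations occur in this definition. Determinants of size $kN$ provide a map of complexes
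\[ \varepsilon:K_{k,N}(A)\longrightarrow\cH_N. \]

In the notation of \cite{BG}, where our $A$ is called $\cA^!$, the conjecture is that
\[ \lim_{k\to\infty}H_\bullet\big(\gl'_{k|k}[\cA^!]\,|\,\bo_{k|k},\Ber^N\big)\simeq\cH_{Q;N}. \]
The right-hand side is the cohomology of $(\cH_N,Q)$. We take the left-hand side to mean relative homology in the usual sense, with the traces treated as coefficients, so that it is the homology of $K_{k,N}(A)$. Definition \ref{def_complex} spells this out, and all of our statements refer to that definition. When $Q=0$ the homology is also graded by the \emph{length}, which counts letters, and by a homological \emph{ghost degree}.

\begin{theorem}\label{thm_main}
Let $k\geq1$ and $N\geq0$, and put $D:=(k+1)(N+k+1)$.
\begin{enumerate}
\item\label{item_Q} For every $V$ and $Q$, the map $\varepsilon$ is a quasi-isomorphism in all weights less than $D$. In particular, in each weight the homology of $K_{k,N}(A)$ stabilizes to that of $(\cH_N,Q)$ as $k\to\infty$.
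\item\label{item_free} Suppose that $Q=0$. Then $\varepsilon$ identifies $H_0(K_{k,N}(A))$ with $\cH_N$. For $i>0$, the group $H_i(K_{k,N}(A))$ vanishes in lengths less than $D$, and it vanishes altogether if $i<k(k+2)$.
\item\label{item_sharp} Suppose that $Q=0$. In length $D$, the homology in positive ghost degrees is concentrated in degree $k(k+2)$. Up to parity it is
\[ \big([\tau]\otimes[\tau]\otimes V^{\otimes D}\big)_{\symg{D}}, \]
where $[\tau]$ is the Specht module of the $(k+1)\times(N+k+1)$ rectangle.
\end{enumerate}
\end{theorem}

\subsection{A single matrix and the giant graviton expansion}

Suppose that there is one even letter $x$ of weight one, so that $A=\CC[x]$ and $\cH_N$ is the polynomial ring on $\Tr X,\ldots,\Tr X^N$. Theorem \ref{thm_main} says that the homology of $K_{k,N}(A)$ agrees with this ring below weight $D$, and that in weight $D$ there is exactly one additional class. For $k=1$ this class has weight $2N+4$ and ghost degree $3$. In particular, the range in part \eqref{item_Q} cannot be improved.

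The weight $D$ is also where the $(k+1)$st term of Murthy's expansion begins. Recall that this expansion writes the index $Z_N$ of $\cH_N$ in the form
\[ Z_N=Z_\infty\sum_{l=0}^\infty G_N^{(l)}, \]
where the terms $G_N^{(l)}$, reviewed in Section \ref{sec_murthy}, come from a Fredholm determinant. The following identity was also conjectured in \cite{BG}. Together with Theorem \ref{thm_main}, it shows that the complexes $K_{k,N}(A)$ categorify the expansion.

\begin{theorem}\label{thm_murthy}
For every $V$, the index of $K_{k,N}(A)$ is $Z_\infty\sum_{l=0}^kG_N^{(l)}$.
\end{theorem}

A third conjecture of \cite{BG} gives generators and relations for the kernel of $\cH_\infty\to\cH_N$. We prove it in Theorem \ref{thm_presentation}.

\subsection{How many branes are needed?}

The motivating example is the $1/16$-BPS sector of $\mathcal{N}=4$ super Yang-Mills theory. Here $(\cH_N,Q)$ computes the relative Lie algebra cohomology $H^\bullet(\gl_N(\cA),\gl_N)$, where $\cA$ is the polynomial superalgebra on two even and three odd variables \cite{CY}. The classes that do not come from the large $N$ limit are the candidates for black hole microstates \cite{CL}. Theorem \ref{thm_main} accounts for all classes, including these. It shows that one brane suffices below weight $2N+4$, and that a number of branes proportional to $N$ suffices at weights proportional to $N^2$.

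At finite $k$ the map induced by $\varepsilon$ need not be injective, as we have just seen. Budzik and Gaiotto point out that it might also fail to be surjective, but they found no example. We provide one in Theorem \ref{thm_nonsurj}: for the quantum plane and $N=1$, the cokernel is infinite-dimensional for \emph{every} $k$.

\subsection{Layout of the paper}

In Section \ref{sec_complex} we recall the invariant theory of matrices and define the complex $K_{k,N}(A)$ and the map $\varepsilon$. Section \ref{sec_cutting} removes the letters from the problem. By cutting every word into its letters, we obtain a universal complex over the coordinate ring of a generic matrix.

Section \ref{sec_hodge} contains the main calculation, in which a Laplacian confines the relative homology of $\gl_{k|k}$ to an explicit list of representations. In Section \ref{sec_syzygies} we write down a cocycle for each member of the list, compare with Lascoux's theorem and deduce Theorem \ref{thm_main}.

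Section \ref{sec_applications} treats Murthy's expansion, the module of trace relations and the failure of surjectivity.

\subsection{Notation and conventions}

We work over $\CC$ with super vector spaces, and $\Pi$ denotes the change of parity. Complexes are super vector spaces with an odd differential. Symmetric algebras and commutators are understood in the graded sense, and unspecified signs follow the Koszul rule. Subscripts denote coinvariants, and $M^\vee$ is the graded dual of $M$.

For a partition $\lambda$ we write $\lambda'$ for its transpose, $\Sch_\lambda$ for the Schur functor and $[\lambda]$ for the irreducible representation of the symmetric group $\symg{|\lambda|}$. The \emph{rank} $\rk\gamma$ of a partition is the side of the largest square contained in its diagram. If $\rk\gamma=l$, we set
\[ \gamma^{[N]}:=(\gamma_1+N,\ldots,\gamma_l+N,\gamma_{l+1},\gamma_{l+2},\ldots). \]
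For a finite sequence of integers $\nu$ we put $|\nu|:=\sum_i\nu_i$ and
\[ c(\nu):=\tfrac12\sum_i\nu_i(\nu_i+1-2i). \]
If $\nu$ is a partition, then $c(\nu)$ is the sum of the contents of its boxes, so that $c(\nu')=-c(\nu)$.

\section{Invariants of matrices and the giant graviton complex}\label{sec_complex}

In this section we introduce the two sides of the conjecture and the map that compares them.

\subsection{Letters, words and traces}

We fix a super vector space $V=\bigoplus_{n\geq1}V_n$ with finite-dimensional weight spaces $V_n$. Let $A$ be its tensor algebra, $A_+$ the augmentation ideal and $Q$ an odd derivation of $A$ of weight zero with $Q^2=0$.

\begin{defi}
The space of \emph{cyclic words} is $A_\natural:=A_+/[A_+,A_+]$, and the class of $a\in A_+$ is denoted by $T_a$. We set $\cH_\infty:=\Sym(A_\natural)$. For $N\geq0$ we set
\[ \cH_N:=\Sym\big(V\otimes\mathrm{M}_N(\CC)^*\big)^{GL_N}. \]
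\end{defi}

Every word $a$ determines an $N\times N$ matrix $X(a)$ with entries in $\Sym(V\otimes\mathrm{M}_N(\CC)^*)$, namely the corresponding product of generic matrices. The differentials on $\cH_\infty$ and $\cH_N$ are the derivations given by $QT_a=T_{Qa}$ and $QX(a)=X(Qa)$. The assignment $T_a\mapsto\Tr X(a)$ defines a map of differential algebras $\pi_N:\cH_\infty\to\cH_N$.

Decomposing permutations into cycles gives an isomorphism
\[ \cH_\infty\cong\bigoplus_{d\geq0}\big(\CC[\symg{d}]\otimes V^{\otimes d}\big)_{\symg{d}}=\bigoplus_{\lambda}\big([\lambda]\otimes[\lambda]\otimes V^{\otimes|\lambda|}\big)_{\symg{|\lambda|}}, \]
where $\symg{d}$ acts on its group algebra by conjugation. The fundamental theorems for matrix invariants take the following form.

\begin{theorem}[Procesi \cite{Pro}, Razmyslov \cite{Raz}]\label{thm_procesi}
The map $\pi_N$ is surjective. Its kernel is the sum of the terms above for which $\lambda$ has more than $N$ rows.
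\end{theorem}

\begin{example}\label{exm_cobar}
Let $\cA=\CC\oplus\cA_+$ be a connected weight-graded associative superalgebra of finite type. Take $V=\Pi\cA_+^\vee$, and let $Q$ be dual to the multiplication of $\cA$. Then $A$ is the cobar construction, whose cohomology is $\Ext_\cA(\CC,\CC)$. The complex $A_\natural$ computes the reduced cyclic cohomology of $\cA$, and $\cH_N$ computes $H^\bullet(\gl_N(\cA),\gl_N)$.
\end{example}

\subsection{The relative Chevalley-Eilenberg complex}

Let $E=E_0\oplus E_1$ be a super vector space of dimension $k|k$. The Lie superalgebra $\g:=\gl(E)$ has the grading
\[ \g_{-1}=\Hom(E_0,E_1),\qquad\g_0=\gl(E_0)\oplus\gl(E_1),\qquad\g_1=\Hom(E_1,E_0). \]
We put $\p:=\g_0\oplus\g_1$, and we write $\Ber^N$ for the even one-dimensional module on which $x\in\g$ acts by $N\str(x)$.

For a Lie superalgebra $\mathfrak{l}\supset\p$ and an $\mathfrak{l}$-module $M$, the relative chain complex is the quotient
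\[ C_\bullet(\mathfrak{l},\p;M):=\big(\Sym(\Pi(\mathfrak{l}/\p))\otimes M\big)_\p \]
of the Chevalley-Eilenberg complex $\Sym(\Pi\mathfrak{l})\otimes M$. We apply this to the commutator Lie superalgebra $\g\otimes A$ of the associative superalgebra $\End(E)\otimes A$. As in the noncommutative Batalin-Vilkovisky formalism \cite{GGHZ}, we record the rank by giving the empty cyclic word the value $T_1:=N$. The map $x\otimes a\mapsto\str(x)T_a$ vanishes on commutators, so multiplication by $\str(x)T_a$ makes $\cH_\infty$ a module over $\g\otimes A$.

\begin{defi}\label{def_complex}
The \emph{giant graviton complex} is
\[ K_{k,N}(A):=C_\bullet(\g\otimes A,\p;\cH_\infty)=\cH_\infty\otimes\Big(\Sym(\Pi(\g/\p))\otimes\Sym(\Pi\g\otimes A_+)\otimes\Ber^N\Big)_\p. \]
Its differential is $\partial+Q$, where $\partial$ is the Chevalley-Eilenberg differential and $Q$ acts through $A_+$ and $A_\natural$. A generator $\Pi x\otimes a$ with $x\in\g_i$ has \emph{ghost degree} $i+1$, and the traces have ghost degree zero.
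\end{defi}

Since we take coinvariants for the identity matrix of $E_0$, the ghost degree is the Chevalley-Eilenberg degree minus $kN$. Thus $\partial$ lowers the ghost degree by one and preserves the length, while $Q$ preserves the ghost degree. The complex is finite-dimensional in each weight.

\begin{rem}
One obtains the same complex on replacing $\p$ with the Borel subalgebra $\bo=\bo_0\oplus\g_1$ of upper triangular matrices. Indeed, let $G_0\supset B_0$ be the groups corresponding to $\g_0\supset\bo_0$. For a finite-dimensional $G_0$-module $M$ we have
\[ \big(\Lambda^p(\g_0/\bo_0)^*\otimes M\big)^{\bo_0}=\big(H^0(G_0/B_0,\Omega^p)\otimes M\big)^{G_0}. \]
A flag variety has no holomorphic forms of positive degree, so this space is zero for $p>0$ and is $M^{\g_0}$ for $p=0$. Hence every cochain relative to $\bo$ is already relative to $\p$.
\end{rem}

\subsection{Determinant operators}

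We identify $\Pi\g_{-1}$ with the even space $\mathrm{M}_k(\CC)$. The action of $\g_1$ raises the ghost degree, so the ghost degree zero part of $K_{k,N}(A)$ is the space of $\g_0$-coinvariants of
\begin{equation}\label{eqn_ghostzero}
\cH_\infty\otimes\Sym^{kN}\big(\mathrm{M}_k(\CC)\otimes A\big).
\end{equation}
Let $u$ be an even element of $\mathrm{M}_k(\CC)\otimes A$, with coefficients in an auxiliary Grassmann algebra. Then $X(u)$ is a $kN\times kN$ matrix with even entries, and its determinant is homogeneous of degree $kN$ in $u$. By polarization there is a unique linear map $\varepsilon$ from \eqref{eqn_ghostzero} to $\cH_N$ such that
\[ \varepsilon\big(h\otimes u^{kN}/(kN)!\big)=\pi_N(h)\det X(u). \]
We extend it by zero in positive ghost degrees.

\begin{lemma}\label{lem_epsilon}
This defines a surjection $\varepsilon:K_{k,N}(A)\to\cH_N$ with $\varepsilon\partial=0$ and $\varepsilon Q=Q\varepsilon$.
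\end{lemma}

\begin{proof}
An even element $x=(x_0,x_1)$ of $\g_0\otimes A$, again with Grassmann coefficients, moves $u$ in the direction $x_1u-ux_0$. The derivative of $\det X(u)$ in this direction is
\[ \big(\Tr X(x_1)-\Tr X(x_0)\big)\det X(u), \]
and this cancels the contribution of the action of $x$ on $\cH_\infty$. Therefore $\varepsilon(x\cdot f)=0$ for all $x\in\g_0\otimes A$ and all $f$ in \eqref{eqn_ghostzero}. Taking $x\in\g_0$ shows that $\varepsilon$ descends to the coinvariants. The chains of ghost degree one are spanned by the products $(\Pi x)f$ with $x\in\g_0\otimes A_+$, and the boundary of such a product is $\pm x\cdot f$. Hence $\varepsilon\partial=0$. The map commutes with $Q$ because $X$ does. Finally, taking $u$ to be the identity matrix shows that the image of $\varepsilon$ contains that of $\pi_N$.
\end{proof}

\begin{example}
Let $k=1$ and let $V$ be even. The chains of ghost degree zero are the polynomials of degree $N$ over $\cH_\infty$ in symbols $M_b$, which depend linearly on $b\in A$. The boundaries are generated by
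\[ T_aM_{b_1}\cdots M_{b_N}-\sum_{i=1}^NM_{b_1}\cdots M_{ab_i}\cdots M_{b_N} \]
and by the same expressions with $b_ia$ in place of $ab_i$. These are the open loop equations of \cite{BG} in homogeneous form.
\end{example}

\section{Cutting words into letters}\label{sec_cutting}

The differential $\partial$ joins words end to end and never looks at the letters inside them. In this section we use this fact to replace $(K_{k,N}(A),\partial)$ with a complex that does not depend on $V$. The method is the decomposition into cycles that underlies the Loday-Quillen-Tsygan theorem, applied to partially defined permutations. Its formulation in terms of a generic matrix is in the spirit of \cite{SS}.

\subsection{Balanced bifunctors}

Let $U$ and $U'$ be variable finite-dimensional even vector spaces. By a \emph{balanced bifunctor} we mean a direct sum of functors $\Sch_\lambda U\otimes\Sch_\mu U'$ with $|\lambda|=|\mu|$, each placed in even or odd parity. We call $|\lambda|$ the length of such a summand. The basic example is the coordinate ring
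\[ S:=\Sym(U\otimes U')=\CC[z_{ij}]=\bigoplus_\lambda\Sch_\lambda U\otimes\Sch_\lambda U' \]
of a generic matrix, where $i$ and $j$ index bases of $U$ and $U'$.

\begin{defi}
For a balanced bifunctor $M$, let $M[d]$ be the subspace of $M(\CC^d,\CC^d)$ that has degree one in each of the $2d$ basis vectors. This is a representation of $\symg{d}\times\symg{d}$. Using the diagonal subgroup, we define
\[ M\{V\}:=\bigoplus_{d\geq0}\big(M[d]\otimes V^{\otimes d}\big)_{\symg{d}}. \]
\end{defi}

The functor $M\mapsto M\{V\}$ is exact, and
\begin{equation}\label{eqn_kronecker}
(\Sch_\lambda U\otimes\Sch_\mu U')\{V\}=\big([\lambda]\otimes[\mu]\otimes V^{\otimes d}\big)_{\symg{d}},\qquad d=|\lambda|=|\mu|.
\end{equation}
One should think of the $i$th basis vectors of $U$ and $U'$ as the left and right ends of the $i$th letter.

\begin{lemma}\label{lem_cutting}
There is an isomorphism $(S\otimes M)\{V\}\cong\cH_\infty\otimes M\{A_+\}$, natural in $M$ and $V$.
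\end{lemma}

\begin{proof}
The space $(S\otimes M)[d]$ is a direct sum indexed by the monomials in the $z_{ij}$ in which no first index and no second index is repeated. The corresponding summand is the multilinear part of $M$ on the unused indices. Draw an arrow from $j$ to $i$ for each factor $z_{ij}$. The resulting graph on $\{1,\ldots,d\}$ is a disjoint union of oriented cycles and oriented paths, where an isolated vertex counts as a path, and every such graph occurs once. The unused indices for $U$ are the initial vertices of the paths, and those for $U'$ are their final vertices. If there are $r$ paths, an ordering of them therefore identifies the summand with $M[r]$, and a change of ordering acts through the diagonal copy of $\symg{r}$.

Now label the vertices with letters and take coinvariants for $\symg{d}$. The cycles contribute $\Sym(A_\natural)$, and the paths contribute $(M[r]\otimes A_+^{\otimes r})_{\symg{r}}$.
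\end{proof}

\subsection{The universal complex}

Consider the $\g$-module
\[ W:=\Sym(U\otimes\Pi E)\otimes\Sym(U'\otimes E^*) \]
and the complex
\[ C_k:=C_\bullet(\g,\p;W\otimes\Ber^N), \]
whose differential we denote by $\partial_0$. The identity matrix of $E$ acts on $W\otimes\Ber^N$ by the degree in $U$ minus the degree in $U'$. Hence only the balanced part $W^{\mathrm{bal}}$ of $W$ contributes, and $C_k$ is a complex of balanced bifunctors. We give ghost degree one to the odd generators of $W$, and ghost degree zero to all other generators.

The odd pairing of $\Pi E$ with $E^*$ gives operators $\iota_{ij}$ on $W$, which contract a factor labeled by the $i$th basis vector of $U$ with a factor labeled by the $j$th basis vector of $U'$. They are odd and $\g$-invariant. They therefore act on $C_k$, where they anticommute with one another and with $\partial_0$.

\begin{defi}
The \emph{universal complex} is $\bK_k:=S\otimes C_k$, with differential $\partial_0-\sum_{i,j}z_{ij}\iota_{ij}$.
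\end{defi}

\begin{prop}\label{prop_universal}
There is an isomorphism of complexes $\bK_k\{V\}\cong(K_{k,N}(A),\partial)$ that preserves the weight, the length and the ghost degree.
\end{prop}

\begin{proof}
Put $\n:=\g\otimes A_+$, so that $\g\otimes A=\g\ltimes\n$. Then $(K_{k,N}(A),\partial)$ is the total complex of $C_\bullet(\g,\p;-)$ applied to the Chevalley-Eilenberg complex $C_\bullet(\n;\cH_\infty)$. The construction $C_\bullet(\g,\p;-)$ commutes with the exact functor $M\mapsto M\{V\}$. It is thus enough to identify $C_\bullet(\n;\cH_\infty)$ with $(S\otimes W^{\mathrm{bal}})\{V\}\otimes\Ber^N$ as a complex of $\g$-modules.

We have $W^{\mathrm{bal}}[r]=(\Pi E)^{\otimes r}\otimes(E^*)^{\otimes r}$, so Lemma \ref{lem_cutting} gives
\[ (S\otimes W^{\mathrm{bal}})\{V\}\cong\cH_\infty\otimes\Sym(\Pi E\otimes A_+\otimes E^*)=\cH_\infty\otimes\Sym(\Pi\n), \]
and this respects the gradings. In these terms the operator $\sum z_{ij}\iota_{ij}$ chooses a free right end and a free left end in all possible ways, joins them, and pairs the covector and the vector that they carry. If the ends belong to different words, it acts by
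\[ (\Pi e\otimes a\otimes\alpha)(\Pi f\otimes b\otimes\beta)\longmapsto\pm\alpha(f)\,\Pi e\otimes ab\otimes\beta. \]
This is the multiplication of $\End(E)\otimes A_+$, and the two orders in which a pair of words can be joined add up to the commutator. If the ends belong to the same word, it acts by $\Pi e\otimes a\otimes\alpha\mapsto\pm\alpha(e)T_a$, which is the supertrace.

These are the bracket term and the module term of the Chevalley-Eilenberg differential. The Koszul rule determines each of them up to one overall sign. The two overall signs can be changed at will using the automorphisms $-1$ of the vector spaces $\n$ and $A_\natural$, both of which commute with $\g$.
\end{proof}

\section{Hodge theory for $\gl_{k|k}$}\label{sec_hodge}

We now bound the homology of $C_k$. It is easier to work with the dual complex, which is a space of polynomials. In any given length we may, and do, assume that $U$ and $U'$ have large dimension.

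\subsection{The dual complex}\label{sec_dual}

Choose bases $e_a$ of $E_0$ and $f_b$ of $E_1$, where $1\leq a,b\leq k$. We denote the matrix units of $\g$ by
\[ \mathsf{E}_{aa'}:e_{a'}\mapsto e_a,\qquad\mathsf{F}_{bb'}:f_{b'}\mapsto f_b,\qquad\mathsf{X}_{ab}:f_b\mapsto e_a,\qquad\mathsf{Y}_{ba}:e_a\mapsto f_b. \]
The dual of $W$ is the polynomial superalgebra $\cO$ on even variables $v_{ib},w_{ja}$ and odd variables $\xi_{ia},\eta_{jb}$. For each $j$ the variables $w_{ja},\eta_{jb}$ span a copy of $E$, and for each $i$ the variables $\xi_{ia},v_{ib}$ span a copy of $\Pi E^*$. The odd matrix units act by the derivations
\begin{equation}\label{eqn_XY}
\mathsf{X}_{ab}=\sum_jw_{ja}\frac{\partial}{\partial\eta_{jb}}-\sum_iv_{ib}\frac{\partial}{\partial\xi_{ia}},\qquad\mathsf{Y}_{ba}=\sum_j\eta_{jb}\frac{\partial}{\partial w_{ja}}+\sum_i\xi_{ia}\frac{\partial}{\partial v_{ib}}.
\end{equation}
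We normalize the pairing so that $\iota_{ij}$ is the transpose of multiplication by the invariant
\[ \theta_{ij}:=\sum_bv_{ib}\eta_{jb}+\sum_a\xi_{ia}w_{ja}. \]

Let $m=(m_{ba})$ be the matrix of even coordinates on $\Pi(\g/\p)$. The algebra $\p$ acts on $\CC[m]=\Sym(E_0\otimes E_1^*)$ through $\g_0$, and $\det m$ spans a copy of $\Ber$. Here and below we disregard the parity of $E_1$ when we describe $\g_0$-modules. We then have
\[ C_k^\vee=\big\{f\in\CC[m]\otimes\cO\ :\ \mathsf{X}_{ab}f=0\text{ for all }a,b,\text{ and }\g_0\text{ acts on }f\text{ by }\Ber^N\big\}, \]
with differential
\[ d=\sum_{a,b}m_{ba}\mathsf{Y}_{ba}. \]

We will use the following facts about tensor representations.

\begin{theorem}[Berele-Regev \cite{BR}, Sergeev \cite{Ser}]\label{thm_hook}
The $\g$-module $\Sch_{\lambda'}E$ is simple if $\lambda_{k+1}\leq k$ and is zero otherwise. As a $\g_0$-module it is $\bigoplus_{\kappa\subset\lambda}\Sch_\kappa E_1\otimes\Sch_{\lambda'/\kappa'}E_0$.
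\end{theorem}

Write $C^\vee_k(\lambda,\mu)$ for the multiplicity space of $\Sch_\lambda U^*\otimes\Sch_\mu U'^*$ in $C_k^\vee$. Up to parity we have $\Sch_\lambda(\Pi E)=\Sch_{\lambda'}E$, so the Cauchy formula gives
\begin{equation}\label{eqn_multiplicity}
C_k^\vee(\lambda,\mu)=\Hom_\p\big(\Sch_{\lambda'}E\otimes\Ber^N,\ B_\mu\big),\qquad B_\mu:=\CC[m]\otimes\Sch_\mu E,
\end{equation}
where maps of both parities are allowed.

\subsection{The Laplacian}

On $B_\mu$ we have the two $\g_0$-invariant operators
\[ d_+:=\sum_{a,b}m_{ba}\otimes\mathsf{Y}_{ba},\qquad d_-:=\sum_{a,b}\frac{\partial}{\partial m_{ba}}\otimes\mathsf{X}_{ab}. \]
As a $\g_0$-module, $B_\mu$ is a sum of modules $\Sch_\nu E_1\otimes\Sch_\sigma E_0$. Here $\sigma$ is a partition with at most $k$ rows, and $\nu=(\nu_1\geq\cdots\geq\nu_k)$ may have negative entries. We write $(\nu,\sigma')$ for the concatenation of the sequences $\nu$ and $\sigma'$.

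\begin{lemma}\label{lem_laplacian}
On a summand $\Sch_\nu E_1\otimes\Sch_\sigma E_0$ of $B_\mu$, the operator $\square:=d_+d_-+d_-d_+$ acts by the scalar $c(\mu')-c(\nu,\sigma')$.
\end{lemma}

\begin{proof}
On $\CC[m]$ we have $\mathsf{E}_{aa'}=\sum_bm_{ba}\partial/\partial m_{ba'}$ and $\mathsf{F}_{b'b}=-\sum_am_{ba}\partial/\partial m_{b'a}$. Using the relation $[\mathsf{X}_{a'b'},\mathsf{Y}_{ba}]=\delta_{bb'}\mathsf{E}_{a'a}+\delta_{aa'}\mathsf{F}_{bb'}$, we find that
\[ \square=\sum\mathsf{E}_{aa'}\otimes\mathsf{E}_{a'a}-\sum\mathsf{F}_{b'b}\otimes\mathsf{F}_{bb'}+1\otimes\sum\mathsf{X}_{ab}\mathsf{Y}_{ba}. \]
Introduce the Casimir elements
\begin{align*}
\mathsf{C}_0&:=\sum\mathsf{E}_{aa'}\mathsf{E}_{a'a}-\sum\mathsf{F}_{b'b}\mathsf{F}_{bb'},\\
\mathsf{C}&:=\mathsf{C}_0+\sum(\mathsf{Y}_{ba}\mathsf{X}_{ab}-\mathsf{X}_{ab}\mathsf{Y}_{ba})=\mathsf{C}_0+k\mathsf{I}-2\sum\mathsf{X}_{ab}\mathsf{Y}_{ba}
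\end{align*}
of $\g_0$ and $\g$, where $\mathsf{I}\in\g$ is the identity matrix. The element $\mathsf{C}_0$ acts by zero on $\CC[m]=\bigoplus_\kappa\Sch_\kappa E_0\otimes\Sch_\kappa E_1^*$. Consequently
\[ 2\,\square=\mathsf{C}_0|_{B_\mu}+1\otimes(k\mathsf{I}-\mathsf{C}). \]

On $E^{\otimes r}$ the element $\mathsf{C}$ acts by twice the sum of all transpositions, because $E$ has superdimension zero. Hence it acts on $\Sch_\mu E$ by $2c(\mu)$. On the given summand, $\mathsf{C}_0$ acts by $2c(\sigma)+k|\sigma|-2c(\nu)-k|\nu|$, and $|\mu|=|\sigma|+|\nu|$. Therefore $\square$ acts by
\[ c(\sigma)+k|\sigma|-c(\nu)-c(\mu). \]
This is the asserted value, since $c(\nu,\sigma')=c(\nu)+c(\sigma')-k|\sigma|$.
\end{proof}

The same scalar is the eigenvalue of the Laplacian for an ordinary general linear Lie algebra, and its zeros are described by the following special case of \cite[Lemma 5.12]{Kos}.

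\begin{theorem}[Kostant]\label{thm_kostant}
Write $\CC^n=\CC^k\oplus F$, and let $\alpha$ be a partition with at most $n$ rows. Suppose that $\beta\in\mathbb{Z}^n$ is a weight of $\Lambda^\bullet((\CC^k)^*\otimes F)\otimes\Sch_\alpha\CC^n$ and that $c(\beta)=c(\alpha)$. Then $\beta$ has multiplicity one, and the sequence $(\beta_i-i)_{i\leq n}$ is a rearrangement of $(\alpha_i-i)_{i\leq n}$.
\end{theorem}

We transfer this to $B_\mu$ by the argument of \cite{CZ}.

\begin{lemma}\label{lem_harmonic}
Suppose that $\Sch_\nu E_1\otimes\Sch_\sigma E_0$ occurs in $B_\mu$ and that $\beta:=(\nu,\sigma')$ satisfies $c(\beta)=c(\mu')$. Then it occurs exactly once. Moreover, after both sequences are padded with zeros, $(\beta_i-i)$ is a rearrangement of $(\mu'_i-i)$.
\end{lemma}

\begin{proof}
Identify $\CC^k$ with $E_1$, regarded as an even space, and let $F$ have large dimension. We have
\[ \Lambda^\bullet(E_1^*\otimes F)=\bigoplus_\kappa\Sch_\kappa E_1^*\otimes\Sch_{\kappa'}F,\qquad\Sch_{\mu'}(E_1\oplus F)=\bigoplus_\kappa\Sch_\kappa E_1\otimes\Sch_{\mu'/\kappa}F. \]
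If we replace each Schur functor of $F$ with the transposed Schur functor of $E_0$, these become the decompositions of $\CC[m]$ and of $\Sch_\mu E$. Transposition is an automorphism of the ring of symmetric functions. Hence the multiplicity of $\Sch_\nu E_1\otimes\Sch_\sigma E_0$ in $B_\mu$ equals that of $\Sch_\nu E_1\otimes\Sch_{\sigma'}F$ in the tensor product of the two spaces displayed. The latter module has highest weight $\beta$, so Theorem \ref{thm_kostant} applies.
\end{proof}

\subsection{An upper bound for the homology}

The module $W$ is not semisimple, and we will not try to describe its coinvariants under $\g_1$. What allows us to avoid this is that $d_-$ preserves the relative cochains.

\begin{prop}\label{prop_upper}
The complex $C_k^\vee(\lambda,\mu)$ is acyclic unless
\[ \lambda=\gamma^{[N]}\quad\text{and}\quad\mu=(\gamma')^{[N]} \]
for a partition $\gamma$ of rank at most $k$. For such a pair its total dimension is at most one.
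\end{prop}

\begin{proof}
By Theorem \ref{thm_hook} we may assume that $\lambda_{k+1}\leq k$, so that $L:=\Sch_{\lambda'}E$ is simple. Let $L^0\subset L$ be the part of highest degree in $E_1$. It is the term $\kappa=(\lambda_1,\ldots,\lambda_k)$ in Theorem \ref{thm_hook}. Thus $L^0\otimes\Ber^N=\Sch_\nu E_1\otimes\Sch_\sigma E_0$, where
\begin{equation}\label{eqn_beta}
\beta:=(\nu,\sigma')=(\lambda_1-N,\ldots,\lambda_k-N,\ \underbrace{k,\ldots,k}_{N},\ \lambda_{k+1},\lambda_{k+2},\ldots).
\end{equation}
The subspace $L^0$ is annihilated by $\g_{-1}$. Since $L$ is simple, the Poincar\'e-Birkhoff-Witt theorem shows that $L^0$ generates $L$ as a $\p$-module. In view of \eqref{eqn_multiplicity}, restriction to $L^0$ is therefore an injection
\[ \mathrm{res}:C_k^\vee(\lambda,\mu)\longrightarrow\Hom_{\g_0}\big(\Sch_\nu E_1\otimes\Sch_\sigma E_0,\ B_\mu\big). \]

The differential $df$ of a cochain $f$ is the sum of $d_+\circ f$ and a term in which the operators $\mathsf{Y}_{ba}$ act on $L$. The second term vanishes on $L^0$, so $\mathrm{res}(df)=d_+\circ\mathrm{res}(f)$. The operator $d_-$ is an odd map of $\p$-modules, because $\g_1$ is abelian and acts trivially on $\CC[m]$. Hence $h(f):=d_-\circ f$ is again a relative cochain. By Lemma \ref{lem_laplacian} and the injectivity of $\mathrm{res}$,
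\[ dh+hd=c(\mu')-c(\beta)\quad\text{on }C_k^\vee(\lambda,\mu). \]
If this scalar is not zero, then the complex is acyclic. If it is zero, then by Lemma \ref{lem_harmonic} the complex has dimension at most one, and it vanishes unless $(\beta_i-i)$ is a rearrangement of $(\mu'_i-i)$. Conversely, the latter condition forces the scalar to be zero.

It remains to make this condition explicit. By \eqref{eqn_beta}, the numbers $\beta_i-i$ are $-1,\ldots,-N$ together with the numbers $\lambda_i-i-N$ for $i\geq1$. They are distinct if and only if no $\lambda_i-i$ lies in $\{0,\ldots,N-1\}$. This says precisely that $\lambda=\gamma^{[N]}$ for a partition $\gamma$, whose rank $l$ is that of $\lambda$. Our assumption $\lambda_{k+1}\leq k$ amounts to $l\leq k$. Sorting the numbers into decreasing order, we see that the condition then reads
\[ \mu'=(\gamma_1,\ldots,\gamma_l,\ \underbrace{l,\ldots,l}_{N},\ \gamma_{l+1},\gamma_{l+2},\ldots), \]
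which is to say that $\mu=(\gamma')^{[N]}$.
\end{proof}

\section{Determinantal syzygies and the large $k$ limit}\label{sec_syzygies}

The pairs of partitions in Proposition \ref{prop_upper} are, up to transposition, among those that index the syzygies of a determinantal ideal. In this section we construct a map that explains the coincidence, and we use it to prove Theorem \ref{thm_main}.

\subsection{Lascoux's theorem}

The ideal $I_{N+1}\subset S$ generated by the minors of size $N+1$ is the sum of the $\Sch_\lambda U\otimes\Sch_\lambda U'$ for which $\lambda$ has more than $N$ rows. We recall its syzygies from \cite{Las}; see also \cite[Section 6.1]{Wey}.

\begin{theorem}[Lascoux]\label{thm_lascoux}
For every $i\geq0$,
\[ \Tor_i^S(S/I_{N+1},\CC)\cong\bigoplus_{|\gamma|=i}\Sch_{(\gamma^{[N]})'}U\otimes\Sch_{((\gamma')^{[N]})'}U'. \]
\end{theorem}

Evaluating balanced bifunctors on $(\Pi U,\Pi U')$ is an exact operation, compatible with tensor products, that fixes $U\otimes U'$ and transposes all partitions. It turns $S/I_{N+1}$ into the quotient ring
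\[ R:=\bigoplus_{\lambda_1\leq N}\Sch_\lambda U\otimes\Sch_\lambda U' \]
of $S$. Let $y_{ij}$ be the variables dual to the $z_{ij}$. Then $R^\vee$ is a subspace of $\CC[y]$ that is stable under differentiation, and the dual of the Koszul complex $R\otimes\Lambda^\bullet(U\otimes U')$ is the subcomplex
\[ \Omega_N:=R^\vee\otimes\Lambda[dy_{ij}] \]
of the polynomial de Rham complex. Theorem \ref{thm_lascoux} thus becomes
\begin{equation}\label{eqn_derham}
H^i(\Omega_N)\cong\bigoplus_{|\gamma|=i}\Sch_{\gamma^{[N]}}U^*\otimes\Sch_{(\gamma')^{[N]}}U'^*.
\end{equation}
The summands are pairwise nonisomorphic, even as $i$ varies.

\subsection{Explicit cocycles}

We return to the variables of Section \ref{sec_dual}. After inverting $\det m$ we may form the elements
\[ \bar y_{ij}:=\sum_{a,b}w_{ja}(m^{-1})_{ab}v_{ib}. \]
They are invariant under $\g_0$, and they are annihilated by $\g_1$ because they contain no odd variables. By \eqref{eqn_XY} we have $dm=0$, $dw_{ja}=\sum_bm_{ba}\eta_{jb}$ and $dv_{ib}=\sum_am_{ba}\xi_{ia}$. It follows that
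\begin{equation}\label{eqn_dy}
d\bar y_{ij}=\theta_{ij}.
\end{equation}

\begin{lemma}
The formula
\[ \phi\big(f(y,dy)\big):=(\det m)^Nf(\bar y,\theta) \]
defines a map of complexes $\phi:\Omega_N\to C_k^\vee$. It is natural in $U$ and $U'$, and it intertwines multiplication by $dy_{ij}$ with multiplication by $\theta_{ij}$.
\end{lemma}

\begin{proof}
By \eqref{eqn_dy} and the invariance of $\bar y$ and $\theta$, we need only check that $(\det m)^Nf(\bar y)$ is a polynomial when $f\in R^\vee$. By equivariance we may take $f$ to be the highest weight vector of a summand with $\lambda_1\leq N$. This vector is a product of $\lambda_1$ leading principal minors $\Delta_l(y)$, one for each column of $\lambda$. Up to sign, $(\det m)\Delta_l(\bar y)$ is the determinant of the matrix of size $k+l$ obtained by bordering $m$ with the columns $v_1,\ldots,v_l$, the rows $w_1,\ldots,w_l$ and a block of zeros. In particular it is a polynomial.
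\end{proof}

\begin{theorem}\label{thm_strands}
The map $\phi$ is surjective on cohomology, and its kernel on cohomology is the sum of the terms of \eqref{eqn_derham} with $\rk\gamma>k$. In particular, in ghost degree $i$,
\[ H_i(C_k)\cong\bigoplus_{|\gamma|=i,\ \rk\gamma\leq k}\Sch_{\gamma^{[N]}}U\otimes\Sch_{(\gamma')^{[N]}}U'. \]
\end{theorem}

\begin{proof}
For a partition $\gamma$ of rank $l$, consider the differential form
\[ \omega_\gamma:=\Delta_l(y)^N\prod_{(i,j)\in\gamma}dy_{ij}\in\Omega_N. \]
It is a highest weight vector of weight $(\gamma^{[N]},(\gamma')^{[N]})$. It is closed, because $\Delta_l(y)$ involves only the $y_{ij}$ with $i,j\leq l$, and all the corresponding $dy_{ij}$ already occur in the product.

Suppose that $l\leq k$. Let us evaluate $\phi(\omega_\gamma)$ at the point where $m$ is the identity matrix, $v_{ib}=\delta_{ib}$ and $w_{ja}=\delta_{ja}$. There $\Delta_l(\bar y)=1$, and $\theta_{ij}$ becomes $\eta_{ji}+\xi_{ij}$, where the first term is omitted if $i>k$ and the second is omitted if $j>k$. Every box $(i,j)$ of $\gamma$ has $\min(i,j)\leq k$, so these linear forms are nonzero, and different boxes involve different odd variables. Their product is therefore not zero.

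Thus $\phi(\omega_\gamma)\neq0$. By Proposition \ref{prop_upper}, the complex $C_k^\vee(\gamma^{[N]},(\gamma')^{[N]})$ is one-dimensional and is spanned by $\phi(\omega_\gamma)$, while all the multiplicity spaces not of this form are acyclic. The theorem follows on comparing with \eqref{eqn_derham}.
\end{proof}

\subsection{Proof of the conjecture}

We now restore the variables $z_{ij}$, then the letters, and finally the differential $Q$.

\begin{proof}[Proof of Theorem \ref{thm_main}]
The transpose of $\phi$ is a map
\[ \phi^\vee:C_k\longrightarrow R\otimes\Lambda^\bullet(U\otimes U'). \]
It intertwines the operators $\iota_{ij}$ with the contractions on the exterior algebra, which we denote by the same symbols. The differential of the target is $\sum\bar z_{ij}\iota_{ij}$, where $\bar z_{ij}$ is the image of $z_{ij}$ in $R$. Tensoring with $S$, we obtain a map of complexes
\[ \Phi:\bK_k\longrightarrow\bK_\infty:=\Big(S\otimes R\otimes\Lambda^\bullet(U\otimes U'),\ \sum_{i,j}(\bar z_{ij}-z_{ij})\iota_{ij}\Big). \]
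Here $\bK_\infty$ is the Koszul complex of the regular sequence $\bar z_{ij}-z_{ij}$ in $S\otimes R=R[z]$. Its homology is therefore $R$, in ghost degree zero.

By Theorem \ref{thm_strands}, the homology of the cone of $\phi^\vee$ is
\[ J:=\bigoplus_{\rk\gamma>k}\Sch_{\gamma^{[N]}}U\otimes\Sch_{(\gamma')^{[N]}}U'. \]
The term indexed by $\gamma$ has ghost degree $|\gamma|\geq(k+1)^2$ and length $|\gamma|+N\rk\gamma\geq D$. The length equals $D$ only when $\gamma$ is the square of side $k+1$, and that term is $\Sch_\tau U\otimes\Sch_\tau U'$.

Filter the cone of $\Phi$ by the degree in the variables $z_{ij}$. This filtration is finite in each length, and the homology of the associated graded complex is $S\otimes J$. Hence the homology of the cone of $\Phi$ vanishes in ghost degrees less than $(k+1)^2$ and in lengths less than $D$. In length $D$ it is $\Sch_\tau U\otimes\Sch_\tau U'$, in ghost degree $(k+1)^2$. Since $(k+1)^2\geq4$, the long exact sequence gives
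\[ H_0(\bK_k)\cong R,\qquad H_i(\bK_k)\cong H_{i+1}(\mathrm{cone}\,\Phi)\quad\text{for }i\geq1. \]

Apply the exact functor $M\mapsto M\{V\}$, and use Proposition \ref{prop_universal} and \eqref{eqn_kronecker}. This proves part \eqref{item_sharp} and the vanishing statements of part \eqref{item_free}. It also shows that $H_0(K_{k,N}(A),\partial)\cong R\{V\}$. As $[\lambda']\otimes[\lambda']\cong[\lambda]\otimes[\lambda]$, Theorem \ref{thm_procesi} shows that $R\{V\}$ and $\cH_N$ have the same finite dimension in each weight. The surjection $H_0(K_{k,N}(A),\partial)\to\cH_N$ of Lemma \ref{lem_epsilon} is therefore an isomorphism. This completes the proof of part \eqref{item_free}.

Now let $Q$ be arbitrary, and fix a weight $n<D$. A chain of weight $n$ has length at most $n$. Writing $K_i$ for the chains of ghost degree $i$, we conclude that in weight $n$ the finite sequence
\[ \cdots\xrightarrow{\ \partial\ }K_1\xrightarrow{\ \partial\ }K_0\xrightarrow{\ \varepsilon\ }\cH_N\longrightarrow0 \]
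is exact. It is a sequence of complexes with respect to $Q$, and the total complex of a finite exact sequence of complexes is acyclic. This total complex is the cone of $\varepsilon$, which proves part \eqref{item_Q}.
\end{proof}

\section{Indices, trace relations and missing classes}\label{sec_applications}

In this final section we settle the other questions from \cite{BG} that were mentioned in the introduction.

\subsection{Murthy's expansion}\label{sec_murthy}

The \emph{index} of a weight-graded super vector space $M$ is the series $\chi(M):=\sum_n(\operatorname{sdim}M_n)\,t^n$. We put $Z_N:=\chi(\cH_N)$ and $Z_\infty:=\chi(\cH_\infty)$, and we let $g_n$ be the result of substituting $t^n$ for $t$ in $\chi(V)$. Any further gradings of $V$ may be carried along in the same way.

We begin by recalling the definition of the terms $G_N^{(l)}$ from \cite{Mur}, in the notation of \cite{Mac} for symmetric functions in two alphabets $x$ and $y$. Murthy's variables $t_n^\pm$ are the power sums $p_n(x)$ and $p_n(y)$, and his Hubbard-Stratonovich transform is the linear functional
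\[ \langle p_\alpha(x)p_\beta(y)\rangle:=\delta_{\alpha\beta}\,z_\alpha\prod_ig_{\alpha_i}, \]
where $z_\alpha$ is the order of the centralizer of a permutation of cycle type $\alpha$. The kernel of Borodin and Okounkov \cite{BO} is
\[ \mathcal{K}(i,j):=\sum_{b\geq1}J_{i+b}(x,y)J_{j+b}(y,x),\qquad J_n(x,y):=\sum_{s\geq0}(-1)^sh_{n+s}(x)e_s(y). \]
The $l$th term of the expansion is defined by
\begin{equation}\label{eqn_murthy}
Z_\infty G_N^{(l)}=(-1)^l\Big\langle\prod_{i,j}\frac1{1-x_iy_j}\sum_{N\leq i_1<\cdots<i_l}\det\big(\mathcal{K}(i_p,i_q)\big)_{p,q=1}^l\Big\rangle.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_murthy}]
Let $M$ be a balanced bifunctor whose character, counted with signs, is $\operatorname{ch}M$. Averaging over $\symg{d}$ in \eqref{eqn_kronecker} shows that $\chi(M\{V\})=\langle\operatorname{ch}M\rangle$. By Proposition \ref{prop_universal} and Theorem \ref{thm_strands}, it follows that
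\[ \chi(K_{k,N}(A))=\sum_{l=0}^k\Big\langle\prod_{i,j}\frac1{1-x_iy_j}\cdot\Gamma_l\Big\rangle,\qquad\Gamma_l:=\sum_{\rk\gamma=l}(-1)^{|\gamma|}s_{\gamma^{[N]}}(x)\,s_{(\gamma')^{[N]}}(y). \]
We will show that the $l$th summand is \eqref{eqn_murthy}.

Write $\gamma=(a_1,\ldots,a_l\,|\,b_1,\ldots,b_l)$ in Frobenius notation. Then $|\gamma|=l+\sum a_i+\sum b_i$, while $\gamma^{[N]}=(a+N\,|\,b)$ and $(\gamma')^{[N]}=(b+N\,|\,a)$. Define matrices with rows and columns indexed by the nonnegative integers by
\[ \mathcal{P}_x(a,b):=(-1)^bs_{(a+N|b)}(x),\qquad\mathcal{L}_x(a,b):=h_{N+1+a+b}(x),\qquad\mathcal{T}_x(a,b):=(-1)^{b-a}e_{b-a}(x), \]
and similarly for $y$. Giambelli's formula and the Cauchy-Binet formula give
\[ \Gamma_l=(-1)^l\Tr\Lambda^l(\mathcal{P}_x\mathcal{P}_y). \]
The identity $s_{(a|b)}=\sum_r(-1)^rh_{a+1+r}e_{b-r}$ of \cite[I.3, Example 9]{Mac} says that $\mathcal{P}_x=\mathcal{L}_x\mathcal{T}_x$. Below any given degree, $\mathcal{L}_x$ and $\mathcal{L}_y$ have only finitely many nonzero entries, so we may rotate the factors under the trace:
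\[ \Gamma_l=(-1)^l\Tr\Lambda^l\big((\mathcal{T}_y\mathcal{L}_x)(\mathcal{T}_x\mathcal{L}_y)\big). \]
Now $(\mathcal{T}_y\mathcal{L}_x)(a,b)=J_{N+1+a+b}(x,y)$ and $(\mathcal{T}_x\mathcal{L}_y)(b,a')=J_{N+1+a'+b}(y,x)$. The product of these matrices has entries $\mathcal{K}(N+a,N+a')$, and the trace of its $l$th exterior power is the sum of principal minors in \eqref{eqn_murthy}.
\end{proof}

\subsection{A presentation of the trace relations}

Suppose that $V$ is even. The \emph{subdeterminants} are the elements
\[ \Lambda_{(a_1,\ldots,a_n)}:=\sum_{\pi\in\symg{n}}\operatorname{sgn}(\pi)\prod_{\text{cycles }(i_1\ldots i_r)\text{ of }\pi}T_{a_{i_1}\cdots a_{i_r}}\in\cH_\infty,\qquad a_1,\ldots,a_n\in A_+. \]
Following \cite[Section 2.2]{BG}, let $\mathcal{R}_>$ be the $\cH_\infty$-module generated by symmetric multilinear symbols $R_{(a_1,\ldots,a_n)}$ with $n>N$, subject to the open loop equations
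\begin{equation}\label{eqn_OLE}
\begin{split}
R_{(a,b_1,\ldots,b_n)}&=T_aR_{(b_1,\ldots,b_n)}-\sum_iR_{(b_1,\ldots,ab_i,\ldots,b_n)},\\
R_{(a,b_1,\ldots,b_n)}&=T_aR_{(b_1,\ldots,b_n)}-\sum_iR_{(b_1,\ldots,b_ia,\ldots,b_n)}
\end{split}
\end{equation}
for $n>N$. The next statement is conjectured there.

\begin{theorem}\label{thm_presentation}
The map $R_{(a_1,\ldots,a_n)}\mapsto\Lambda_{(a_1,\ldots,a_n)}$ is an isomorphism from $\mathcal{R}_>$ onto the kernel of $\pi_N$.
\end{theorem}

\begin{proof}
Let $\mathbf{I}$ be the quotient of the free $S$-module $\bigoplus_{n>N}S\otimes\Lambda^nU\otimes\Lambda^nU'$ on formal minors by the relations that equate a formal minor of size $n+1$, for $n>N$, with its Laplace expansion along the first row or the first column. These relations are parametrized by $(U\otimes\Lambda^nU)\otimes\Lambda^{n+1}U'$ and by $\Lambda^{n+1}U\otimes(U'\otimes\Lambda^nU')$. Lemma \ref{lem_cutting} turns the free module on the minors of size $n$ into $\cH_\infty\otimes\Sym^n(A_+)$, and the free module on each family of relations into $\cH_\infty\otimes A_+\otimes\Sym^n(A_+)$. A Laplace expansion joins one end of the distinguished word to its other end, or to the opposite end of another word, so it becomes one of the equations \eqref{eqn_OLE}. Hence $\mathbf{I}\{V\}=\mathcal{R}_>$, and the map in the theorem is obtained from the natural surjection $\mathbf{I}\to I_{N+1}$. By Theorem \ref{thm_procesi} we have $I_{N+1}\{V\}=\ker\pi_N$, so it suffices to show that this surjection is injective.

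The relations show that $\mathbf{I}$ is generated by the formal minors of size $N+1$. By the case $i=2$ of Theorem \ref{thm_lascoux}, the syzygies of the actual minors of this size are generated by the summands
\[ \Sch_{(2,1^N)}U\otimes\Lambda^{N+2}U'\quad\text{and}\quad\Lambda^{N+2}U\otimes\Sch_{(2,1^N)}U' \]
of the multiplicity-free representation $(U\otimes\Lambda^{N+1}U)\otimes(U'\otimes\Lambda^{N+1}U')$. The expansion along a row is the inclusion of $(U\otimes\Lambda^{N+1}U)\otimes\Lambda^{N+2}U'$ into this representation. On the first summand above, the formal minor being expanded is zero, since $\Sch_{(2,1^N)}U$ is the kernel of $U\otimes\Lambda^{N+1}U\to\Lambda^{N+2}U$. The first summand therefore vanishes in $\mathbf{I}$, and by symmetry so does the second. Thus every syzygy of the minors holds in $\mathbf{I}$.
\end{proof}

The same proof applies when $V$ has odd letters, once the signs prescribed by the Koszul rule are inserted.

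\subsection{Classes that are missed at finite $k$}

Let $q$ be a nonzero complex number that is not a root of unity, and let
\[ \cA:=\CC\langle s_1,s_2\rangle/(s_2s_1-qs_1s_2) \]
be the quantum plane, with even generators of weight one. Let $(A,Q)$ be its cobar construction, as in Example \ref{exm_cobar}. The differential $Q$ is quadratic, as it is in gauge theory.

\begin{theorem}\label{thm_nonsurj}
For this algebra and every $k\geq1$, the map induced on homology by $\varepsilon:K_{k,1}(A)\to\cH_1$ has an infinite-dimensional cokernel.
\end{theorem}

\begin{proof}
We compare the growth of the two sides. The cohomology $H(A)=\Ext_\cA(\CC,\CC)$ is four-dimensional. We claim that $H(A_\natural)$ has dimension two in each positive weight; compare \cite{Wam}. Indeed, in bidegree $(a,b)$ with $a,b\geq1$, the Koszul complex computing the Hochschild homology of $\cA$ is
\[ \CC\xrightarrow{\ (1-q^a,\ 1-q^b)\ }\CC^2\xrightarrow{\ (q^b-1,\ 1-q^a)\ }\CC, \]
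which is acyclic. The cyclic homology thus vanishes in these bidegrees. In the remaining bidegrees it is the reduced cyclic homology of $\CC[s_1]$ or $\CC[s_2]$, which is one-dimensional in each positive weight.

Filtering by ghost degree, we see that in each weight the dimension of the homology of $K_{k,1}(A)$ is at most that of its homology with respect to $Q$ alone. Schur functors commute with taking homology, so the latter is
\[ \Sym\big(H(A_\natural)\big)\otimes\Big(\Sym(\Pi(\g/\p))\otimes\Sym\big(\Pi\g\otimes H(A_+)\big)\otimes\Ber\Big)_\p. \]
The second factor has polynomial growth: it involves finitely many generators, and in weight $n$ its degree in $\Pi(\g/\p)$ is at most $k+n$. The Hilbert series of the first factor is dominated by $\prod_n(1-t^n)^{-2}$. Hence, for $0<t<1$, the Hilbert series of the homology of $K_{k,1}(A)$ is at most $\exp(C/(1-t))$ for some constant $C$. If the cokernel were finite-dimensional, then after increasing $C$ we would have
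\begin{equation}\label{eqn_growth}
|Z_1(t)|\leq\exp\big(C/(1-|t|)\big)\qquad\text{for }|t|<1.
\end{equation}

On the other hand, $\cH_1=\Sym(V)$, and $V$ is odd of dimension $n+1$ in weight $n$. Therefore
\[ \log Z_1(t)=\sum_{n\geq1}(n+1)\log(1-t^n)=-\sum_{r\geq1}\frac1r\Big(\frac1{(1-t^r)^2}-1\Big). \]
Put $t=e^{-\zeta}$, where $\zeta=\rho e^{i\pi/3}$ and $\rho>0$. The function $\zeta^2((1-e^{-\zeta})^{-2}-1)$ is bounded on this ray and tends to $1$ at the origin. By dominated convergence, $\zeta^2\log Z_1(e^{-\zeta})\to-\sum_rr^{-3}$ as $\rho\to0$. Taking real parts, we obtain
\[ \log|Z_1(e^{-\zeta})|\sim\frac1{2\rho^2}\sum_{r\geq1}\frac1{r^3}. \]
Since $1-|t|\sim\rho/2$, this contradicts \eqref{eqn_growth}.
\end{proof}

\begin{rem}
By Theorem \ref{thm_main}, each individual class in this example is in the image of $\varepsilon$ once $k$ is large enough. Theorem \ref{thm_nonsurj} says that the number of branes required is unbounded, even though $N$ is fixed. Thus the limit in the conjecture is needed both to remove spurious classes and to reach all the true ones.
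\end{rem}

\end{document}
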